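# One-loop corrections to all orders in $v$ for $\eta_c$ and $\chi_{cJ}$ production with a photon at $e^+e^-$ colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the one-loop NRQCD short-distance coefficients for $e^+e^-\to\eta_c+\gamma$ and $e^+e^-\to\chi_{cJ}+\gamma$ with exact dependence on the quark velocity $v$ and on $r=4m_c^2/s$. These coefficients were previously known through $\mathcal O(\alpha_sv^2)$. For $\eta_c$ we obtain their generating function in closed form, give the $\mathcal O(\alpha_sv^4)$ term explicitly, and show that the series converges for $v^2<\min\{1,(1-r)/r\}$. The one-loop threshold logarithm $\ln(1-r)$, which is absent from the $\eta_c$ cross section through $\mathcal O(\alpha_sv^2)$, appears at $\mathcal O(\alpha_sv^4)$. For $\chi_{cJ}$ we reduce the coefficients of all orders and helicities to a single angular integral over explicit functions.

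## 1 Introduction

Non-relativistic QCD (NRQCD) [1] describes quarkonium production by a double expansion in $\alpha_s$ and $v$. For charmonium the two parameters $\alpha_s$ and $v^2$ are of similar size, so the mixed terms matter when one judges the convergence.

The production of a $C$-even charmonium with a photon is a clean test of this expansion. The Born cross sections were given in Ref. [2] and the one-loop corrections in Refs. [3, 4]. Two-loop corrections are known at leading order in $v$ [5–7]. Relativistic corrections to $\eta_c$ production have been resummed at tree level [8], and the tree-level contributions of chromoelectric operators to $\chi_{cJ}$ production are known [9]. A recent study of the $\eta_c$ transition form factor adds the two-loop correction to the resummed tree amplitude, without mixed terms [10].

The $\mathcal O(\alpha_sv^2)$ terms were computed for $\eta_c\to\gamma\gamma$ in Ref. [11], and for $\eta_c+\gamma$ and $\chi_{cJ}+\gamma$ production by Xu, Li, Liu and Zhang [12]. To our knowledge, no higher one-loop term has been published for these production processes. One-loop matching to all orders in $v$ was introduced by Bodwin, Chung, Lee and Yu for the electromagnetic current [13], where there is no further scale and no angular dependence inside the loop.

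In this paper we extend Ref. [12] from $\mathcal O(\alpha_sv^2)$ to $\mathcal O(\alpha_sv^{2N})$ for every $N$, at any energy. We adopt the matching scheme of Ref. [13]. The loop diagrams are those of virtual Compton scattering [14], and we use Passarino–Veltman reduction [15]. A closed form is possible because the tensor integrals are derivatives of a few functions with respect to the variable of the angular integration.

Section 2 contains the calculation. Section 3 gives the cross section, its limits and its convergence. Numerical values follow in Sec. 4 and a summary in Sec. 5. The Appendix lists the expanded coefficients.

## 2 The framework of the calculation

### 2.1 Kinematics

We set $m_c=1$ and consider $\gamma^*(Q)\to c(p_1)\bar c(p_2)+\gamma(k)$, with $p_{1,2}=P/2\pm q$ and $Q^2=s=4/r$. In the rest frame of the pair, $v=|\mathbf q|$ and $E=\sqrt{1+v^2}$. We define

$$
M=2E,\quad \beta=\frac vE,\quad \varphi=\ln\frac{1+\beta}{1-\beta},\quad \Delta=s-M^2,\quad \zeta=\frac{M^2}{\Delta}. \tag{1}
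$$

Then $M^2-2=2\cosh\varphi$. A bar on a scalar means $\bar x=1-x$, and $\perp$ denotes components orthogonal to $P$ and $k$. The quark momentum is

$$
p_1=xP+zk+p_\perp,\qquad z=(1-2x)\zeta,\qquad \kappa\equiv-p_\perp^2=x\bar xM^2-1 . \tag{2}
$$

The average $\langle\cdots\rangle_{\hat q}$ over the direction of $\mathbf q$ is uniform in the azimuth and in $x\in[x_-,x_+]$, where $x_\pm=(1\pm\beta)/2$. We also use

$$
p=p_1+k,\qquad a=p^2-1=x\Delta,\qquad t=1+a,\qquad \omega=s-a .
$$

The polarization $\varepsilon$ of the real photon is orthogonal to $P$ and $k$. The polarization $e$ of the virtual photon is orthogonal to $Q$.

### 2.2 Expansion of the amplitude

The factorized amplitude is $\sqrt{2M_H}\sum_Nd_N\langle H|\mathcal O_N|0\rangle$. Here $\mathcal O_N$ is the leading color-singlet ${}^1S_0$ or ${}^3P_J$ operator with $N$ extra factors of $(-\frac i2\overleftrightarrow{\mathbf D})^2$. As in Refs. [12, 13], we match on $c\bar c$ states and do not include operators with explicit field strengths.

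For a $C$-even state, the diagrams with the two photon orderings give equal contributions. We write those of one ordering as $\bar u(p_1)\mathcal A\,v(p_2)$, with

$$
\mathcal A=\mathcal A^{(0)}+\frac{\alpha_sC_F}{4\pi}\mathcal A^{(1)},\qquad
\mathcal A^{(0)}=\slashed\varepsilon S(p)\slashed e,\qquad S(p)=\frac{\slashed p+1}{a}.
$$

We use the following result [13, 16]. In dimensional regularization, the $d_N$ are given by the hard region of the loop integrals, which is a power series in $\mathbf q$. The soft and ultrasoft regions are scaleless. The potential region carries an odd power of $|\mathbf q|$ and is reproduced by the NRQCD matrix elements.

We therefore keep the part of $\mathcal A$ that is even in $\beta$ at fixed $x$, and call it the hard part. Its remaining pole multiplies $\mathcal A^{(0)}$ and is removed in the $\overline{\rm MS}$ scheme. Up to a phase,

$$
\sum_Nd_Nv^{2N}=\frac{4\pi\alpha Q_c^2}{\sqrt2E}\,\big\langle{\rm Tr}[\Pi\,\mathcal A_{\rm hard}]\big\rangle_{\hat q}. \tag{3}
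$$

In the normalization of Ref. [12], the projectors are

$$
\begin{aligned}
\Pi_{\eta_c}&=\frac{X}{2\sqrt2E},\qquad X=(\slashed p_2-1)\gamma_5(\slashed p_1+1),\\
\Pi_{\chi_{cJ}}&=\frac3{v^2}\sum_{s_z,L_z}\langle1s_z;1L_z|JJ_z\rangle\,(\mathbf q\cdot\boldsymbol\epsilon_L^*)\,
\frac{(\slashed p_2-1)\slashed\epsilon_s^*(\slashed P+2E)(\slashed p_1+1)}{4\sqrt2E(E+1)} .
\end{aligned} \tag{4}
$$

### 2.3 One-loop computation

We use Feynman gauge, $d=4-2\epsilon$ and the measure $\int_l=\int d^dl/[i\pi^{d/2}\Gamma(1+\epsilon)]$. The common factor $(4\pi\mu^2)^\epsilon\Gamma(1+\epsilon)$ is omitted. With $\ell=p_1+l$, the denominators are

$$
D_0=l^2,\quad D_1=\ell^2-1,\quad D_2=(\ell+k)^2-1,\quad D_3=(\ell-P)^2-1 .
$$

The scalar box is $\mathcal D$, and $C_i$ is the scalar triangle with $D_i$ removed. We calculate at $s<0$ and $0<M^2<4$, with $x$ as an independent variable, and continue the results with $s\to s+i0$. With $\beta_s=\sqrt{1-r}$, let

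$$
L=\ln(-a),\quad I=\frac{\pi^2}6-{\rm Li}_2(t),\quad
\psi=\ln\frac{\beta_s+1}{\beta_s-1},\quad \Lambda=\beta_s\psi,\quad \Omega=\frac{\psi^2+\pi^2}2 . \tag{5}
$$

The operator $\theta=a\,\partial_a=x\,\partial_x$ acts at fixed $s$ and $M$. In particular, $\theta I=aL/t$.

**The off-shell triangle.** Give $D_2$ and $D_3$ the Feynman parameters $y_1=yw$ and $y_2=y\bar w$. The combined denominator is $y\Phi$, where

$$
\Phi=yh_s-\bar ywa,\qquad h_s=1-w\bar ws .
$$

Define

$$
K[f]=\int_0^1dy\int_0^1dw\,\frac f\Phi,\qquad
\mathcal C=K[1]=-C_1=\int_0^1dw\,\frac{\ln(-h_s/wa)}{h_s+wa}. \tag{6}
$$

Since $y\bar y\,\partial_y\Phi^{-\rho}=-(\rho\bar y+\theta)\Phi^{-\rho}$, integration of $\partial_y(y^{i+1}\bar y^{j+1}\Phi^{-\rho})$ gives

$$
(i+j+2-\rho)\int_0^1dy\,\frac{y^i\bar y^{j+1}}{\Phi^\rho}=(j+1+\theta)\int_0^1dy\,\frac{y^i\bar y^j}{\Phi^\rho}. \tag{7}
$$

It follows that

$$
K[\bar y^j]=\binom{\theta+j}{j}\mathcal C,\quad K[y]=-\theta\mathcal C,\quad
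K[y\bar y]=-\tfrac12\theta(1+\theta)\mathcal C,\quad K[y_1\bar y]=\tfrac12(1+\theta)K[y_1]. \tag{8}
$$

The two-point functions at $t$ and at $s$ are $1/\epsilon+2-\theta I$ and $1/\epsilon+2-\Lambda$. Let $C_{00}$ be the coefficient of $g^{\mu\nu}$ in the rank-two triangle. Contracting the vector triangle with $p_2$ and $Q$, and the rank-two triangle with the metric, we find

$$
\begin{aligned}
\omega K[y_1]&=\theta I-\Lambda+2K[y],\\
2sK[y_1]&=\theta I+a\mathcal C+\omega K[y],\\
4C_{00}&=1/\epsilon+3-\Lambda+aK[y_1].
\end{aligned} \tag{9}
$$

Eliminating $K[y_1]$ gives a differential equation for $\mathcal C$:

$$
(\omega^2-4s)\,\theta\mathcal C=a\omega\,\mathcal C-(s+a)\,\theta I+2s\Lambda . \tag{10}
$$

At $s=0$ one has $\Lambda=2$, $\mathcal C=-I/a=-C_3$ and $K[\bar y]=-L/t$.

**The virtual-photon vertex.** Acting on $v(p_2)$, the numerator at $l=-y_1p+y_2p_2$ is

$$
N_e=2\big[y\Phi-2y-(\omega-2)\bar y\big]\slashed e+4y\bar y\,e\!\cdot\!p+2\bar y(\slashed p-1)\big(\slashed e-2\bar y_1\,e\!\cdot\!p\big).
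$$

The vertex correction is $\Gamma_e=(d-2)^2C_{00}\slashed e-K[N_e]$. Equations (8) and (9) turn it into

$$
\begin{aligned}
\Gamma_e&=G\slashed e-4K[y\bar y]\,e\!\cdot\!p-2(\slashed p-1)\big(K[\bar y]\slashed e-2K[\bar y\bar y_1]\,e\!\cdot\!p\big),\\
G&=\frac1\epsilon-\frac12\theta I+\Big(\frac a2+2\omega-4\Big)\mathcal C+\frac32(\omega-4)\,\theta\mathcal C .
\end{aligned} \tag{11}
$$

**The real-photon vertex and the self-energy.** The real-photon vertex is Eq. (11) at $s=0$, with the matrices in reverse order. There $G|_{s=0}=1/\epsilon+(a+6)L/t-2I/a$. After on-shell mass subtraction, the self-energy is $\Sigma_1(\slashed p-1)+\Sigma_0$, with

$$
\Sigma_1=-\frac1\epsilon-2+\frac at\Big(1+\frac{t+1}tL\Big),\qquad
\Sigma_0=\frac at\Big(1+\frac{1-3t}tL\Big).
$$

By the Ward identity, the sum of these two corrections to $\bar u\slashed\varepsilon S(p)$ vanishes for $\varepsilon\to k$. It therefore has the form $\bar u\,\mathcal W$, with

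$$
\mathcal W=A\Big(\slashed\varepsilon-\frac{2\varepsilon\cdot p_1}{a}\slashed k\Big)+B\,\slashed\varepsilon\slashed k . \tag{12}
$$

The coefficients can be read off at $\varepsilon\cdot p_1=0$, where $\bar u\slashed\varepsilon S=\bar u\slashed\varepsilon\slashed k/a$ and $\bar u\slashed\varepsilon S^2=\bar u(a\slashed\varepsilon+2\slashed\varepsilon\slashed k)/a^2$. This gives

$$
A=\frac{2L}t+\frac{\Sigma_0}a=a\,\partial_a^2I,\qquad
aB=G|_{s=0}+\Sigma_1+\frac{2\Sigma_0}a=A-1+2L-\frac{2I}a . \tag{13}
$$

These structures are familiar from the Compton tensor [14].

**The scalar box.** Combine $D_1$ and $D_2$ with a parameter $\sigma$. Then

$$
\mathcal D=(1+\epsilon)\int_0^1d\sigma\,dw\,dy\;w\,y^{-\epsilon}\,\Phi_\sigma^{-2-\epsilon},
$$

where $\Phi_\sigma$ is $\Phi$ with $s\to M^2+\sigma\Delta$ and $a\to\sigma a$. Write $h=1-w\bar wM^2$.

At $\epsilon=0$ the $y$ integral, including the prefactor $1+\epsilon$, is $1/[(h-\sigma w\bar w\Delta)(-\sigma wa)]$. The pole comes from $\sigma\to0$, where this integral behaves as $h^{-1+\epsilon}(-\sigma wa)^{-1-2\epsilon}[1+\mathcal O(\epsilon^2)]$. Hence

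$$
-a\mathcal D=\int_0^1\frac{dw}h\Big[-\frac1{2\epsilon}+\ln\frac{-wa\sqrt h}{h_s}\Big]
=Y+\int_0^1\frac{dw}h\Big[-\frac1{2\epsilon}+\ln x+\frac12\ln\frac h{w\bar w}\Big], \tag{14}
$$

with

$$
Y=\int_{-\infty}^s\frac{ds'}{s'-M^2}\int_0^1\frac{dw}{h_{s'}}
=-(1-\beta^2)\int_{1/\beta_s}^1\frac{d\xi}{1-\beta^2\xi^2}\ln\frac{1+\xi}{1-\xi}. \tag{15}
$$

The two forms in Eq. (14) agree because they have the same $s$ derivative at fixed $x$ and the same limit as $s\to-\infty$.

**The hard parts.** The functions $\mathcal C$, $I$ and $Y$ are analytic at $M^2=4$. In the remaining $w$ integrals put $w=(1+\tau)/2$, so that $h=M^2(\tau^2-\beta^2)/4$, and write $\int_0^1d\tau=\int_0^\infty d\tau-\int_1^\infty d\tau$. With $\gamma^2=-\beta^2$,

$$
\int_0^\infty\frac{d\tau}{\tau^2+\gamma^2}\big\{1,\ \ln(\tau^2+\gamma^2),\ \ln|1-\tau^2|\big\}
=\frac\pi{2\gamma}\big\{1,\ \ln4\gamma^2,\ \ln(1+\gamma^2)\big\}.
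$$

These terms carry odd powers of $\beta$ and are dropped. The integral from $1$ to $\infty$ is analytic in $\beta^2$. The substitution $\tau=\beta\coth\phi$ gives the hard parts

$$
\int_0^1\frac{dw}h\Big\{1,\ \ln h,\ \ln\frac h{w\bar w}\Big\}\to
-\frac{\{\varphi,\ 4g(\varphi/2),\ 2g(\varphi)\}}{\sinh\varphi},\qquad
g(\varphi)=\int_0^\varphi\phi\coth\phi\,d\phi .
$$

The two other triangles are $C_2=\frac1{2\epsilon}\int_0^1dw\,h^{-1-\epsilon}$ and $C_0=[\psi^2-(\varphi-i\pi)^2]/(2\Delta)$. From now on $\mathcal D$, $C_2$ and $C_0$ denote the hard parts:

$$
\begin{aligned}
-a\mathcal D&=Y+\frac1{\sinh\varphi}\Big[\frac\varphi{2\epsilon}-\varphi\ln x-g(\varphi)\Big],\\
C_2&=\frac1{\sinh\varphi}\Big[-\frac\varphi{2\epsilon}+2g(\varphi/2)\Big],\qquad
C_0=\frac{\Omega-\varphi^2/2}\Delta .
\end{aligned} \tag{16}
$$

**The sum.** With $\delta Z_2=-3/\epsilon-4$, the one-loop amplitude is

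$$
\begin{aligned}
\mathcal A^{(1)}&=\mathcal W\slashed e+\slashed\varepsilon S(p)(\Gamma_e+\delta Z_2\slashed e)+\gamma^\alpha\mathcal T\gamma_\alpha,\\
\mathcal T&=\int_l\frac{\mathcal N}{D_0D_1D_2D_3},\qquad
\mathcal N=(\slashed\ell+1)\slashed\varepsilon(\slashed\ell+\slashed k+1)\slashed e(\slashed\ell-\slashed P+1).
\end{aligned} \tag{17}
$$

The box is ultraviolet finite. Its only pole comes from $l=0$, where the numerator between spinors is $-4p_1\!\cdot\!p_2\,a\mathcal A^{(0)}$ in any dimension. All traces can therefore be taken in four dimensions.

The total pole is $(2/\epsilon)(\varphi\coth\varphi-1)\mathcal A^{(0)}$, and the $\overline{\rm MS}$ subtraction replaces $1/\epsilon$ in it by $\ln\mu^2$. Its $v^2$ term agrees with the counterterm used in Ref. [12].

### 2.4 Matching results for $\eta_c$

Only a transverse $e$ contributes. Let $[b,c]={\rm Tr}[\gamma_5\slashed b\slashed c\slashed\varepsilon\slashed e]$ and $\mathcal E=[P,k]$. After the azimuthal average, the traces with $X$ are as follows, in units of $\mathcal E$.

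| Matrix | Trace |
|---|---|
| $\slashed\varepsilon(\slashed p+1)\slashed e$ and $\slashed\varepsilon\slashed k\slashed e$ | $1$ |
| $\slashed\varepsilon\slashed e$ | $-z$ |
| $(\varepsilon\cdot p_1)\slashed k\slashed e$ and $(e\cdot p)\slashed\varepsilon(\slashed p+1)$ | $-\kappa/2$ |
| $\slashed\varepsilon$ | $0$ |

For the box we use

$$
\gamma_\alpha X\gamma^\alpha=2\gamma_5(M^2-\slashed P),\qquad
\gamma_5\slashed P=\gamma_5(\slashed\ell-1)+(\slashed\ell-\slashed P-1)\gamma_5+2\gamma_5 .
$$

These identities give

$$
{\rm Tr}[X\gamma^\alpha\mathcal N\gamma_\alpha]=-2(M^2-2)\mathcal E+2D_1[\ell+k,\ell-P]+2D_3[\ell,k].
$$

The loop integral of this expression is $\mathcal E\{-2(M^2-2)\mathcal D-2(z+\bar x)K[\bar y]+2xL/t\}$. Adding the other terms of Eq. (17), the trace of $\mathcal A^{(1)}$ is $\mathcal ER/a$, where

$$
\begin{aligned}
R={}&-2(M^2-2)a\mathcal D-\frac2\epsilon-5+2L-\frac{2I}a+x^2M^2a\,\partial_a^2I+\Big(2x-\frac12\Big)\theta I\\
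&+\Big(\frac a2+2\omega-4\Big)\mathcal C+\frac32(\omega-4)\theta\mathcal C-(2a\bar x+\kappa\theta)(1+\theta)\mathcal C .
\end{aligned} \tag{18}
$$

Equation (3) now reads

$$
\sum_Nd_Nv^{2N}=\frac{8\pi\alpha Q_c^2}{E^2\Delta}\,\epsilon^{\mu\nu\rho\sigma}e_\mu\varepsilon_\nu k_\rho P_\sigma
\Big[T+\frac{\alpha_sC_F}{4\pi}F\Big], \tag{19}
$$

with

$$
T=\frac\varphi{2\beta},\qquad F=\frac1{2\beta}\int_{x_-}^{x_+}\frac{dx}x\,R .
$$

We integrate the three groups of terms in $R$ separately. Below, $[\cdots]_-^+$ is the difference between the two endpoints, and $c_0=2(1-\zeta^2)/s$.

*The box and the pole.* Since $\int dx/x=\varphi$ and $\int\ln x\,dx/x=-\frac12\varphi\ln M^2$, these terms give $\varphi\,U$, with

$$
U=2(\varphi\coth\varphi-1)\ln\mu^2+2\coth\varphi\,\big[\varphi\ln M^2-2g(\varphi)\big]+2(M^2-2)Y . \tag{20}
$$

*The rest of the first line.* Integration by parts, with $\partial_aI=L/t$, gives

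$$
-5\varphi+\Big[\Big(\frac2a+\frac32\Big)I+\frac{x^2M^2L}t+c_0(aL-a-I)\Big]_-^+ .
$$

*The second line.* We integrate by parts twice and use $\kappa(x_\pm)=0$. The result is

$$
\Big[\Big(\frac32-2x\Big)(\bar xs-xM^2)\,\mathcal C\Big]_-^++\int da\Big(\frac{2(s-2)}a-c_0a\Big)\mathcal C .
$$

Equation (10) reduces the last term:

$$
\int a\,\mathcal C\,da=s\int\mathcal C\,da+\big[(\omega^2-4s)\mathcal C+aL-a+(s-1)I\big]_-^+-2s\Lambda\varphi .
$$

The terms $aL-a$ cancel in the sum.

Finally we change variable to

$$
a(\tau)=\frac{2(1-r-\tau^2)}{r(1-\tau)}, \tag{21}
$$

which maps $\tau=\pm\beta$ to $x=x_\pm$. With $\xi=(1+\tau)/2$, one has $\omega^2-4s=(s\bar\xi-1/\bar\xi)^2$. Define $\hat{\mathcal C}=(s\bar\xi-1/\bar\xi)\,\mathcal C$, so that $\mathcal C\,da=\hat{\mathcal C}\,d\tau/(1-\tau)$. Equations (5) and (10) become

$$
\frac{dI}{d\tau}=\frac{2L}{1-\tau^2}-\frac{2L}{2-r-2\tau},\qquad
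\frac{d(\hat{\mathcal C}-I)}{d\tau}=\frac{4\Lambda}{1-r-\tau^2}-\frac{4L}{1-\tau^2}. \tag{22}
$$

At $q=0$ we have $2D_0=D_1+D_3$, and hence $2C_0=C_1+C_3$. This fixes the boundary value

$$
\hat{\mathcal C}(0)=I(0)-\Omega . \tag{23}
$$

Collecting the three groups, we obtain the generating function of the one-loop coefficients:

$$
\boxed{\begin{aligned}
F={}&T\big[U-5+4(1-\zeta^2)\Lambda\big]
+\frac1\beta\int_{-\beta}^\beta d\tau\,\hat{\mathcal C}\Big[\frac{2-r}{1-r-\tau^2}-\frac{1-\zeta^2}{1-\tau}\Big]\\
&+\frac1{2\beta}\Big[\Big(2\zeta^2+\zeta-\frac12-\zeta\tau\Big)I+\Big(\zeta-\frac12\Big)(1-2\zeta\tau)\,\hat{\mathcal C}+\frac{rL}{2-r-2\tau}\Big]_{\tau=-\beta}^{\tau=\beta}.
\end{aligned}} \tag{24}
$$

Here $\zeta=r/(1-r-\beta^2)$, and $L$, $I$ and $\hat{\mathcal C}$ are evaluated at $a(\tau)$. By Eq. (22), the remaining integral is a multiple polylogarithm of weight three. For $r<0$ the same formula describes the spacelike transition form factor.

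The coefficients $F_0$, $F_1$ and $F_2$ of $F=\sum_NF_N\beta^{2N}$ are listed in the Appendix. Ref. [12] includes the factor $\sqrt E$ from $\sqrt{2M_H}$ in its coefficients and keeps the real parts. In its notation, at $\mu=m_c$, Eq. (19) gives

$$
\frac{A^{(\alpha_s)}}{A^{(0)}}=\frac{\alpha_sC_F}{4\pi}{\rm Re}\,F_0,\qquad
\frac{A^{(\alpha_sv^2)}}{A^{(0)}}=\frac{\alpha_sC_F}{4\pi}{\rm Re}\Big[F_1+\Big(\frac1{1-r}-\frac74\Big)F_0\Big]. \tag{25}
$$

Both expressions agree with the appendix of Ref. [12] as functions of $r$. The five dilogarithms that share a coefficient there sum to ${\rm Re}\,\hat{\mathcal C}(0)+\pi^2/6$, as follows by comparing derivatives in $r$ and values at $r=1$.

### 2.5 Matching results for $\chi_{cJ}$

Equations (11)–(13) hold for any spin, so it remains to evaluate $\mathcal T$ as a Dirac matrix. Define

$$
V_\varepsilon=2\varepsilon\cdot\ell+\slashed\varepsilon\slashed k,\qquad V_e=2e\cdot(\ell+k)-\slashed e\slashed Q .
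$$

Commuting the propagator numerators to the left gives

$$
\mathcal N=(\slashed\ell+1)V_\varepsilon V_e-D_1\slashed\varepsilon V_e-D_2(\slashed\ell+1)\slashed\varepsilon\slashed e .
$$

The longitudinal components of $\ell$ can be expressed through the denominators:

$$
\ell=\ell_\circ+\sum_{i=1}^3D_ib_i,\quad \ell_\circ=\ell_\perp+\zeta k,\quad
b_2=\frac{P-2\zeta k}\Delta,\quad b_3=-\frac k\Delta,\quad b_1=-b_2-b_3 . \tag{26}
$$

Let $V_e^\circ$ be $V_e$ at $\ell=\ell_\circ$. We write $\langle f\rangle$ for the box with numerator $f$, and $\langle f\rangle_i$ for the same integral with $D_i$ removed. Then

$$
\boxed{\begin{aligned}
\mathcal T={}&\big\langle(\slashed\ell_\circ+1)V_\varepsilon V_e^\circ\big\rangle
+\sum_{i=1}^3\big\langle\slashed b_iV_\varepsilon V_e^\circ+2(e\cdot b_i)(\slashed\ell+1)V_\varepsilon\big\rangle_i\\
&-\slashed\varepsilon\langle V_e\rangle_1-\langle\slashed\ell+1\rangle_2\,\slashed\varepsilon\slashed e .
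\end{aligned}} \tag{27}
$$

**The triangles.** Their numerators are at most quadratic, so

$$
\langle f\rangle_i=-K_i[f(\ell_i)]+\tfrac12C_{00}^{(i)}\,\partial_\ell^2f, \tag{28}
$$

with

$$
\ell_1=\bar yp_1+yP-y_1Q,\qquad \ell_2=\bar yp_1+y_1P,\qquad \ell_3=\bar yp_1-y_1k .
$$

For $i=1$ the moments are those of Eqs. (8) and (9). For $i=3$ they are the same moments at $s=0$ and fixed $a$. For $i=2$ the weight is $y^{-1-2\epsilon}h^{-1-\epsilon}$, and the hard parts are

$$
\begin{aligned}
K_2[\bar y^j]&=-C_2+\frac\varphi{\sinh\varphi}\sum_{i=1}^j\frac1i,\qquad
K_2[y_1]=2K_2[y_1\bar y]=-\frac\varphi{2\sinh\varphi},\\
4C_{00}^{(2)}&=\frac1\epsilon+3-\beta\varphi .
\end{aligned} \tag{29}
$$

No other moments occur. The ultraviolet poles cancel because $\sum_ib_i=0$.

**The box.** Only transverse tensors are needed, and the Feynman shift of $\ell_\perp$ is $\bar y\,p_\perp$. Let $\mathcal D_y$ be the box with an extra factor $y$ in the parameter integral, and let $\Psi=\int d\sigma\,dw\,dy\,yw/\Phi_\sigma$. Equation (7) gives

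$$
\begin{aligned}
\langle\ell_\perp^\mu\rangle&=\mathcal D_1p_\perp^\mu,\qquad
\langle\ell_\perp^\mu\ell_\perp^\nu\rangle=\mathcal D_2p_\perp^\mu p_\perp^\nu-\tfrac12\Psi g_\perp^{\mu\nu},\\
\langle\ell_\perp^\mu\ell_\perp^\nu\ell_\perp^\rho\rangle&=\mathcal D_3p_\perp^\mu p_\perp^\nu p_\perp^\rho
-\tfrac14\big(g_\perp^{\mu\nu}p_\perp^\rho+g_\perp^{\nu\rho}p_\perp^\mu+g_\perp^{\rho\mu}p_\perp^\nu\big)(1+\theta)\Psi,\\
\mathcal D_j&=\mathcal D-\sum_{i=0}^{j-1}\binom{\theta+i}{i}\mathcal D_y .
\end{aligned} \tag{30}
$$

To determine $\mathcal D_y$, we integrate the identity

$$
2p_\perp\!\cdot l=D_1-D_0-x(D_1-D_3)-z(D_2-D_1-a)
$$

and use $\langle l_\perp\rangle=-\mathcal D_y\,p_\perp$.

To determine $\Psi$, we use $C_0=\langle l^2\rangle=-\Psi+a\mathcal D_k$, where $\mathcal D_k$ is the box weighted by the Feynman parameter of $D_2$. The $k$ component of Eq. (26) fixes this moment:

$$
z\mathcal D_1-\mathcal D_k=\zeta\mathcal D+\big[(1+2\zeta)C_1-2\zeta C_2-C_3\big]/\Delta .
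$$

The results are

$$
\begin{aligned}
2\kappa\,\mathcal D_y&=I/\Delta-C_0-(\bar x+z)\,\mathcal C+z(a\mathcal D-C_2),\\
\Psi&=I/\Delta-C_0+x(1+2\zeta)\,\mathcal C-2x\zeta(a\mathcal D-C_2)-az\,\mathcal D_y .
\end{aligned} \tag{31}
$$

These linear relations hold separately for the hard parts, so we insert Eq. (16). The hard part of $\mathcal D_y$ is a power series in $\mathbf q$, and the division by $\kappa$ introduces no singularity.

Equations (3), (4), (17) and (27)–(31) give $d_N$ for every $N$ and every helicity of $\chi_{c0}$, $\chi_{c1}$ and $\chi_{c2}$. All loop integrals are now explicit. What remains is a four-dimensional trace, the azimuthal average of a polynomial, and the integral over $x$.

As a check, take the helicity-two amplitude of $\chi_{c2}$, for which $e=\varepsilon$ and $\varepsilon^2=0$. Here

$$
\gamma^\alpha\mathcal N\gamma_\alpha=4\,\varepsilon\!\cdot\!\ell\,\big[\varepsilon\!\cdot\!\ell\,(4-2\slashed\ell)+\slashed P\slashed\varepsilon\slashed\ell+D_1\slashed\varepsilon\big].
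$$

At $v\to0$, the ratio of the projected $\mathcal A^{(1)}$ to the projected $\mathcal A^{(0)}$ is

$$
\delta Z_2+G-\frac a2A+aK[y\bar y+2\bar y\bar y_1]
+a\big\{2(1+\theta)\Psi-4\mathcal D_1-K[\bar y]-K_3[\bar y]\big\}. \tag{32}
$$

At $s=0$ we have $a=-2$, and the ingredients are

$$
\begin{gathered}
A=2\ln2-1,\qquad G=\frac1\epsilon-4\ln2+\frac{\pi^2}4,\qquad K[y\bar y+2\bar y\bar y_1]=\ln2-\frac12+\frac{\pi^2}8,\\
(1+\theta)\Psi=\frac12,\qquad \mathcal D_1=\frac1{4\epsilon}-\frac14,\qquad K[\bar y]=K_3[\bar y]=\ln2 .
\end{gathered}
$$

The sum is $-8$, which reproduces the known factor $1-16\alpha_s/3\pi$ in the two-photon width of $\chi_{c2}$ [12]. For $r\to0$, the logarithmic term of Eq. (32) is $4(2\ln2-1)\ln r$, in agreement with Eq. (4.2) of Ref. [7].

## 3 Cross section

We now specialize to $\eta_c$ and set $\mu=m_c$. Equation (19) can be used with arbitrary matrix elements $\langle v^{2N}\rangle$. To compare with Ref. [12], we take $M_H=2E$ and use the generalized Gremm–Kapustin relation $\langle v^{2N}\rangle=\langle v^2\rangle^N$ [17], which is an approximation. Then

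$$
\frac\sigma{\sigma_{\rm LO}}=\Big(1-\frac{r\,v^2}{1-r}\Big)\frac1{E^3}\Big[T^2+\frac{\alpha_sC_F}{2\pi}\,T\,{\rm Re}\,F\Big]_{v^2=\langle v^2\rangle}. \tag{33}
$$

The first factor comes from the phase space. We expand the rest as

$$
1-\tfrac56v^2+\tfrac{259}{360}v^4+\alpha_s\big(c^{10}+c^{12}v^2+c^{14}v^4\big)+\cdots .
$$

Since $E^{-3}T=1-\frac76v^2+\frac{149}{120}v^4+\cdots$ and $\beta^2=v^2-v^4+\cdots$, the coefficients are

$$
\begin{aligned}
c^{10}&=\frac2{3\pi}{\rm Re}\,F_0,\qquad
c^{12}=\frac2{3\pi}{\rm Re}\Big[F_1-\frac76F_0\Big],\\
c^{14}&=\frac2{3\pi}{\rm Re}\Big[F_2-\frac{13}6F_1+\frac{149}{120}F_0\Big].
\end{aligned} \tag{34}
$$

### 3.1 Threshold and high-energy limits

As $r\to1$, all poles in $1-r$ cancel in the real parts:

$$
{\rm Re}\,F_0\to-6,\qquad {\rm Re}\,F_1\to\frac29,\qquad
{\rm Re}\,F_2\to\frac{112}9\ln[2(1-r)]+\frac{5104}{225}.
$$

The first two limits give $c^{10}=-4/\pi$ and $c^{12}=130/(27\pi)$, as in Ref. [12]. The new coefficient is

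$$
c^{14}\to\frac{224}{27\pi}\ln[2(1-r)]+\frac{39833}{4050\pi}. \tag{35}
$$

Ref. [12] found a threshold logarithm at $\mathcal O(\alpha_sv^2)$ for $\chi_{cJ}$ but none for $\eta_c$. Equation (35) shows that the $\eta_c$ cross section acquires one at the next order in $v^2$.

As $r\to0$, we recover the limits of $c^{10}$ and $c^{12}$ given in Ref. [12], and find

$$
\begin{aligned}
c^{14}\to\frac2{3\pi}\Big[&\Big(\frac{259}{180}\ln2-\frac{419}{120}\Big)\ln r-\frac{259}{120}\ln^22+\frac{457}{120}\ln2\\
&-\frac{259\pi^2}{1080}+\frac{11141}{5400}\Big]\approx-0.53\ln r+0.28 .
\end{aligned} \tag{36}
$$

### 3.2 Convergence of the velocity expansion

Let $0<r<1$. By Eqs. (21) and (22), the functions of $\tau$ in Eq. (24) can be singular only at $\tau=\pm\sqrt{1-r}$, $\pm1$ and $1-r/2$. All these points are real and satisfy $|\tau|\ge\sqrt{1-r}$.

By Eq. (15), $Y$ is analytic in $\beta^2$ outside $[1-r,1]$. The factor $\zeta$ has its pole at $\beta^2=1-r$, and the other functions are singular only for $\beta^2\ge1$.

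Thus $F$, which is even in $\beta$, is analytic in the $\beta^2$ plane cut along $[1-r,\infty)$. In terms of $v^2=\beta^2/(1-\beta^2)$, this cut consists of $v^2\ge(1-r)/r$ and $v^2\le-1$. The one-loop series therefore converges for

$$
|v^2|<\min\Big\{1,\ \frac{1-r}r\Big\}. \tag{37}
$$

The second condition is $M<\sqrt s$. For $v^2<1$, the series consequently converges wherever the pair can be produced with a photon. This statement concerns the series in $v$ at one loop, and does not bound higher orders in $\alpha_s$.

## 4 Numerical results and discussion

We take the inputs of Ref. [12]: $m_c=1.5$ GeV, $\alpha_s=0.23$ and $\langle v^2\rangle=0.15$. Table 1 follows by substitution in Eq. (34).

**Table 1.** One-loop coefficients for $\eta_c+\gamma$ and their contributions to $\sigma/\sigma_{\rm LO}$, without the phase-space factor.

| $\sqrt s$ (GeV) | $r$ | $c^{10}$ | $c^{12}$ | $c^{14}$ | $\alpha_s$ term | $\alpha_sv^2$ term | $\alpha_sv^4$ term |
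|---|---|---|---|---|---|---|---|
| 10.6 | 0.08 | $-0.82$ | $-0.74$ | $1.43$ | $-18.8\%$ | $-2.5\%$ | $+0.7\%$ |
| 4.24 | 0.50 | $-1.41$ | $0.78$ | $0.03$ | $-32.4\%$ | $+2.7\%$ | $+0.02\%$ |

At the B factories, the new term cancels about 30% of the $\mathcal O(\alpha_sv^2)$ correction.

At the BESIII energy the new term is very small. The phase-space factor changes the last two entries of that row to $+7.6\%$ and $-0.4\%$.

At both energies the $\mathcal O(\alpha_sv^4)$ term is below one percent of the Born cross section. It is not the main theoretical uncertainty for the ground state. For larger $\langle v^2\rangle$, or close to threshold, Eq. (33) can be used without expansion.

## 5 Summary

We have extended the one-loop matching for $e^+e^-\to\eta_c+\gamma$ and $\chi_{cJ}+\gamma$ from relative order $v^2$ to all orders in $v$, with exact energy dependence.

For $\eta_c$ the result is Eq. (24). It reproduces the published $\mathcal O(\alpha_s)$ and $\mathcal O(\alpha_sv^2)$ coefficients. It also gives the $\mathcal O(\alpha_sv^4)$ coefficient, a new threshold logarithm, and the convergence domain (37).

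For $\chi_{cJ}$ the result is the angular integral (3), with the integrand given by Eqs. (17) and (27)–(31). We have not expanded this integral into explicit $\mathcal O(\alpha_sv^4)$ formulas.

Operators with explicit field strengths enter at relative order $v^4$ for $S$ waves [13] and at relative order $v^2$ for $P$ waves [9]. Their one-loop coefficients require a separate matching with an external gluon and are not determined here.

## Appendix

Let

$$
n=\frac1{1-r},\qquad \nu=\frac2{2-r},\qquad
L_0=\ln\frac{2(r-1)}r,\qquad I_0=\frac{\pi^2}6-{\rm Li}_2\Big(\frac{2-r}r\Big).
$$

Products of $n$ and $\nu$ are reduced with $n\nu=2n-\nu$. The ingredients of Eq. (24) have the expansions

$$
\begin{aligned}
L&=L_0+\sum_{i\ge1}\frac{\tau^i-n^i\tau^{2i}}i,\qquad
\frac2{2-r-2\tau}=\sum_{i\ge0}\nu^{i+1}\tau^i,\qquad \zeta=\frac{n-1}{1-n\beta^2},\\
Y&=(1-\beta^2)\sum_{i\ge0}\frac{\beta^{2i}}{2i+1}\Big[n^{i+1}\Lambda-L_0-\ln2+\sum_{j=1}^i\frac{n^j-1}j\Big],\\
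g(\varphi)&=2\beta\Big(1+\frac79\beta^2+\frac{43}{75}\beta^4+\cdots\Big).
\end{aligned}
$$

The series for $I$ and $\hat{\mathcal C}$ follow by integrating Eq. (22) term by term from Eq. (23). The explicit $\ln2$ cancels between $Y$ and $\ln M^2$ in Eq. (20).

At $\mu=m_c$, every $F_N$ is therefore a linear combination of $1$, $L_0$, $\Lambda$, $I_0$ and $\Omega$, with coefficients polynomial in $n$ and $\nu$. The first three are

$$
F_0=\nu-10+(\nu^2-4\nu)L_0+6n\Lambda+2nI_0-(3n-1)\Omega, \tag{38}
$$

$$
\begin{aligned}
F_1={}&\nu^3-\frac{\nu^2}2-\frac{5\nu}3-2n-\frac{52}9
+\Big(\nu^4-2\nu^3-\nu^2+\frac{16\nu}3-\frac{8n}3-\frac{16}3\Big)L_0\\
&+\frac{14n^2}3\Lambda+\frac{2n}3(2n-1)I_0-\frac n3(7n-5)\Omega,
\end{aligned} \tag{39}
$$

$$
\begin{aligned}
F_2={}&\nu^5-\frac{\nu^4}{10}-\frac{23\nu^3}{30}-\frac{13\nu^2}{30}+\frac{11\nu}5-2n^2-\frac{28n}{45}-\frac{3658}{675}\\
&+\Big(\nu^6-\frac{8\nu^5}5-\frac{7\nu^4}{10}+\frac{3\nu^3}5+\frac{41\nu^2}{15}-\frac{8\nu}5-\frac{52n^2}{15}+\frac{56n}{15}-\frac{176}{45}\Big)L_0\\
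&+\frac{2n}{45}(123n^2-80n+24)\Lambda+\frac{2n}{15}(13n^2-14n+4)I_0\\
&-\frac n{15}(41n^2-43n+8)\Omega .
\end{aligned} \tag{40}
$$

For general $\mu$, add $\frac83\ln\mu^2$ to $F_1$ and $\frac{88}{45}\ln\mu^2$ to $F_2$.

The poles at $r=2$ must cancel, which checks the powers of $\nu$. There

$$
L_0=\ln\frac{\nu-2}{\nu-1}=-\sum_{i\ge1}\frac{2^i-1}{i\,\nu^i},
$$

and all positive powers of $\nu$ indeed drop out of Eqs. (38)–(40).

For $0<r<1$, put $b=2(1-r)/r$. The real parts of the basic functions are

$$
\begin{aligned}
{\rm Re}\,L_0&=\ln b,&\qquad {\rm Re}\,I_0&=\ln b\,\ln(1+b)+{\rm Li}_2(-b),\\
{\rm Re}\,\Lambda&=2\beta_s\,{\rm artanh}\,\beta_s,&\qquad {\rm Re}\,\Omega&=2\,{\rm artanh}^2\beta_s .
\end{aligned}
$$

The threshold limits in Sec. 3.1 follow from their expansions through third order in $\delta=1-r$:

$$
\begin{aligned}
{\rm Re}\,\Lambda&\simeq2\delta+\tfrac23\delta^2+\tfrac25\delta^3,\qquad
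{\rm Re}\,\Omega\simeq2\delta+\tfrac43\delta^2+\tfrac{46}{45}\delta^3,\\
{\rm Re}\,I_0&\simeq\big(2\delta+\tfrac23\delta^3\big)\ln b-2\delta-\delta^2-\tfrac89\delta^3 .
\end{aligned}
$$

The high-energy limits follow from $n,\nu\to1$ and

$$
{\rm Re}\,\Lambda\to\ln\frac4r,\qquad {\rm Re}\,L_0\to\ln\frac2r,\qquad
{\rm Re}(I_0-\Omega)\to-\ln2\,\ln\frac4r+\frac12\ln^22-\frac{\pi^2}6 .
$$
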